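\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.2cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Joff}{J^{\mathrm{off}}}
\newcommand{\Jon}{J^{\mathrm{on}}}
\newcommand{\ncond}{\textnormal{\textsc{Ncond}}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\load}{load}
\allowdisplaybreaks

\title[Preconditioned max-weight policies]{Preconditioned max-weight policies and optimal queue lengths in stochastic matching}
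\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to polylogarithmic factors, how short the queues can be made in a stochastic matching model with an arbitrary compatibility graph on $n$ classes, arbitrary Poisson arrival rates and arbitrary rewards. Suppose that some way of matching the items, possibly chosen with knowledge of all future arrivals, earns reward at rate $\rho$ while holding $J$ items on average. Then an online max-weight policy earns at least $\rho$ while holding $O(J\log^2 n+n\log n)$ items. This policy multiplies the vector of queue lengths by a fixed matrix, obtained from a convex program, before comparing its coordinates. The usual max-weight policy can be worse than optimal by a factor of order $n$, and our additive term is necessary up to logarithms. We extend the result to general linear holding costs, and to the minimization of losses when items renege.
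\end{abstract}

\maketitle

\section{Introduction}

In a stochastic matching model, items of several classes arrive at random and wait until they can leave in compatible pairs. Such models were first studied on bipartite graphs \cite{CKW,BGM}, and Mairesse and Moyal \cite{MM} extended them to general graphs. Their stability is now well understood. A necessary condition, called $\ncond$, is that every independent set of classes has a smaller arrival rate than its neighborhood. It is sufficient under the policies Match the Longest \cite{MM} and First Come, First Matched \cite{MBM}. Jonckheere, Moyal, Ram\'irez and Soprano-Loto \cite{JMRS} proved with a quadratic Lyapunov function that it is sufficient for all Max-Weight policies, even with measurement errors, and adapted it to reneging. Stability on hypergraphs was recently characterized in \cite{NB,Mat}.

Much less is known about how long the queues have to be, and about which policy makes them short. The authors of \cite{JMRS} bound the stationary mean of the longest queue in terms of the smallest slack in $\ncond$. They observe that their bounds can be far from the simulated values, and ask for better ones. Bounds in terms of a single gap parameter have also been obtained for reward-maximizing policies \cite{KAG,Gup}, and for the trade-off between reward and delay \cite{CMVB,Mat}. These results identify the order of growth as the gap vanishes on a fixed graph, but not the dependence on the graph. Policies that minimize holding costs are known for particular graphs \cite{CBD}, asymptotically for a fixed graph with high arrival volume \cite{GW}, and in heavy traffic with a single bottleneck \cite{BM}. For many classes, numerical methods have been developed \cite{AX}. Guarantees against a clairvoyant benchmark are available when the matching costs form a metric \cite{MPRS,Kan}, a structure that compatibility constraints do not have. To our knowledge, no efficiently computable policy was known whose mean queue length is within a subpolynomial factor of the optimum on all graphs, even up to an additive term close to $n$.

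\subsection*{Contributions}
Our main result, Theorem \ref{thm:main}, gives such a policy. Fix a graph on $n$ classes, arrival rates, rewards, and a target reward rate $\rho$. Let $\Joff$ be the least mean number of waiting items with which $\rho$ can be earned when all future arrivals are known. We give an online policy that earns at least $\rho$ and holds on average at most
\[
C\,\bigl(\Joff\log^2 n+n\log n\bigr)
\]
items, where $C$ is an absolute constant. Nothing is assumed about the load, the number of bottlenecks, or the degeneracy of the underlying linear program. The policy is Max-Weight applied to $Hx$, where $x$ is a vector of virtual queue lengths and $H$ is a fixed matrix. A convex program of polynomial size provides $H$, and its value determines the whole trade-off between reward and delay to the above accuracy.

Theorem \ref{thm:costs} treats arbitrary linear holding costs, at the price of a further factor, logarithmic in the ratio of the largest to the smallest cost. It also shows that the matching rates of a clairvoyant schedule can be reproduced online on every edge. Corollary \ref{cor:reneging} applies this to the loss rate when all classes renege. This objective is finer than the reward when most items can be matched. It was analyzed for two classes in \cite{KG}, while constant-factor guarantees for the reward are given in \cite{ANNS}.

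Examples show that the Max-Weight policies of \cite{JMRS} can lose a factor of order $n$, and that neither the additive term nor the dependence on the holding costs can be dropped. We do not know whether $\log^2 n$ can be replaced by a constant, and we do not treat hypergraphs.

Several ingredients come from earlier work. Virtual queues and penalties for matching are due to Nazari and Stolyar \cite{NS}; see also \cite{CMVB,Mat}. Max-Weight rules based on a general matrix or function appear in \cite{RB,Meyn}. We use the random hierarchies of Fakcharoenphol, Rao and Talwar \cite{FRT}, the duality by which R\"acke \cite{Rac} turns them into routings, and a variant of the heavy paths of \cite{ST}. Closest in method is the work of Bansal and Feldheim \cite{BF}, who control the largest load gap in graphical balls-into-bins through decoupled drifts on a R\"acke tree. There the control capacities are given and the minimum cut decides the answer. Here the capacities are matching rates that must be chosen, and the contributions of all bottlenecks must be added up. We extract the capacities from the clairvoyant schedule itself, through inequalities that hold for every signed set of classes.

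\subsection*{Outline of the paper.}
Section \ref{sec:model} defines the model, the convex program and the policy. The results are in Section \ref{sec:results}: a drift bound in Subsection \ref{sub:quad}, the bottleneck inequalities and their converse in Subsection \ref{sub:bottle}, and the optimality results in Subsections \ref{sub:main} to \ref{sub:reneg}. Section \ref{sec:examples} contains the examples. The proofs are gathered in Section \ref{sec:proofs}.

\section{The model}\label{sec:model}

\subsection{Notation}
Let $G=(V,E)$ be a finite undirected graph with $n=|V|\ge2$. Loops are allowed. We write $\delta_i$ for the $i$-th canonical vector, $a_e=\delta_i+\delta_j$ for an edge $e=\la i,j\ra$, and $A$ for the matrix with columns $a_e$. For $x\in\R^V$ and $S\subset V$, let $x(S)=\sum_{i\in S}x_i$. Absolute values, positive and negative parts, and inequalities of vectors are taken coordinatewise.

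Each class $i$ has an arrival rate $\lambda_i>0$ and a holding cost $h_i>0$, and each edge $e$ has a reward $r_e\in\R$. We set
\[
\|x\|_h=\sum_{i\in V}h_i|x_i|,\qquad \kappa=\frac{\max_i h_i}{\min_i h_i}.
\]
The letter $C$ denotes an absolute constant, which may change from line to line.

\subsection{Schedules and policies}
The system starts empty. Items arrive according to independent Poisson processes $N=(N_i)_{i\in V}$ of rates $\lambda_i$. A \emph{schedule} is a nondecreasing right-continuous process $D=(D_e)_{e\in E}$ with values in the nonnegative integers, counting the matches on each edge, such that the queue vector
\[
Q(t)=N(t)-AD(t)
\]
is nonnegative. A schedule may depend on the future. It is a \emph{policy} if it is adapted to a filtration with respect to which $N$ is a Poisson process. Its cost and reward are
\[
J=\limsup_{T\to\infty}\frac1T\int_0^T\EE\|Q(t)\|_h\dd t,\qquad
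R=\liminf_{T\to\infty}\frac1T\,\EE[r\cdot D(T)].
\]
We denote by $\Joff(\rho)$ and $\Jon(\rho)$ the infimum of $J$ under the constraint $R\ge\rho$, over schedules and over policies respectively. For $h\equiv1$, $J$ is the mean number of waiting items. Taking $r=0$ and $\rho=0$ removes the constraint.

\begin{remark}
The option of discarding items of a class can be modeled by a loop, which discards them two at a time and holds at most one additional item. Bipartite markets with disposal are thus included.
\end{remark}

\subsection{A convex program}
Let $\cB$ be the set of nonzero vectors of the form $\pm\delta_i\pm\delta_j$, with $i,j\in V$. A \emph{plan} consists of matching rates $\mu\in\R_+^E$ and, for each $b\in\cB$, of $u_b\ge0$, $g_b\in\R^E$ and $\sigma_b\in\R^V$, such that
\begin{equation}\label{eq:plan}
A\mu=\lambda,\qquad \sum_{b}b\,\sigma_b^{\top}=\mathrm{Id},\qquad Ag_b=u_b\,b\ \ (b\in\cB),\qquad \sum_b|g_b|\le\mu .
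\end{equation}
Its \emph{value} is
\begin{equation}\label{eq:value}
K=\sum_b\|b\|_h\Bigl(\frac{v_b}{u_b}+\|\sigma_b\|_\infty\Bigr),\qquad\text{where } v_b=\sum_i\lambda_i\sigma_b(i)^2,
\end{equation}
with $0/0=0$ and $v/0=\infty$ for $v>0$. Let $K(\rho)$ be the infimum of the values of plans with $r\cdot\mu\ge\rho$. This is a second-order cone program of size polynomial in $n$. The value is lower semicontinuous with bounded sublevel sets, so the infimum is attained when it is finite.

A plan writes each state as $x=\sum_b(\sigma_b\cdot x)\,b$, a sum of one-dimensional queues. The queue attached to $b$ receives noise of variance $v_b$. Changing the matching rates by $\pm g_b$ drains it at speed $u_b$, and the last constraint in \eqref{eq:plan} allows all these changes to be made at once.

\subsection{Virtual queues and preconditioned Max-Weight}\label{sub:virtual}
Our policies may \emph{book} a match before its two items are present. Booking $\la i,j\ra$ opens a slot of class $i$ and a slot of class $j$. Items fill the slots of their class in order, as early as possible, and a match is performed as soon as both its slots are filled. Let $\hat D(t)$ count the bookings, and let
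\[
X(t)=N(t)-A\hat D(t)\in\mathbb Z^V .
\]
There are $X_i^+$ items of class $i$ without a slot, and $X_i^-$ empty slots of class $i$. A booking not yet performed has an empty slot and holds at most one item. Therefore
\begin{equation}\label{eq:slots}
\|\hat D-D\|_1\le\|X^-\|_1,\qquad \|Q\|_h\le\|X^+\|_h+(\max_i h_i)\,\|X^-\|_1 .
\end{equation}
In particular, $\|Q\|_1\le\|X\|_1$.

Let $H$ be a symmetric positive definite matrix and let $c\in[0,\infty]^E$ be a vector of penalties. The \emph{preconditioned Max-Weight policy} $\textsc{mw}(H,c)$ acts as follows. When an item of class $j$ arrives in state $X=x$, compute $y=Hx$ and choose an edge $e=\la i,j\ra$ at $j$ that maximizes
\[
y_i+y_j-c_e .
\]
If the maximum is positive, book $e$, so that $X$ becomes $x-\delta_i$. Otherwise book nothing, so that $X$ becomes $x+\delta_j$. Each decision takes $O(n)$ arithmetic operations, since $y$ changes by one column of $H$.

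\section{Results}\label{sec:results}

\subsection{Quadratic Lyapunov function}\label{sub:quad}
Every plan provides a preconditioner, for which the value of the plan bounds the drift. We use the convention $\infty\cdot0=0$.

\begin{ppn}\label{ppn:drift}
Let $h\equiv1$, and take a plan of finite value $K$. Then $M=\frac12\sum_bu_b\,bb^\top$ is positive definite. Set $H=M^{-1}$ and
\[
f(x)=\tfrac12x^\top Hx+\tfrac12\sum_iH_{ii}x_i .
\]
Let $\cL$ be the generator of $X$ under $\textnormal{\textsc{mw}}(H,c)$, and let $\Gamma(x)$ be the mean rate at which $c\cdot\hat D$ increases in state $x$. Then, for all $x\in\mathbb Z^V$,
\begin{equation}\label{eq:drift}
\cL f(x)+\Gamma(x)\le K+2\,c\cdot\mu-\|x\|_1 .
\end{equation}
In particular, $J\le K$ when $c=0$.
\end{ppn}

\subsection{Bottleneck inequalities}\label{sub:bottle}
For $\mu\in\R_+^E$ and $\sigma\in\{-1,0,1\}^V$, define
\[
\capa_\mu(\sigma)=\sum_{e\in E}\mu_e\,|a_e\cdot\sigma| .
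\]
This bounds the rate at which matches move $\sigma\cdot Q$. A pair $(\mu,q)\in\R_+^E\times\R_+^V$ is \emph{admissible} if $A\mu=\lambda$ and, for every $\sigma\in\{-1,0,1\}^V$ with support $S$,
\begin{equation}\label{eq:bottle}
\lambda(S)\le64\,\bigl(q(S)+1\bigr)\capa_\mu(\sigma).
\end{equation}

\begin{ppn}\label{ppn:lower}
For every schedule with $J<\infty$ there is an admissible pair $(\mu,q)$ such that $r\cdot\mu\ge R$ and $h\cdot q\le J$. If $\EE D(T)/T$ converges, then $\mu$ is its limit.
\end{ppn}

\begin{remark}
Let $I$ be an independent set with neighborhood $E(I)$, and let $\sigma$ equal $1$ on $I$, $-1$ on $E(I)$ and $0$ elsewhere. Then $a_e\cdot\sigma\le0$ for all $e$, so $\capa_\mu(\sigma)=\lambda(E(I))-\lambda(I)$. Thus \eqref{eq:bottle} contains a quantitative form of $\ncond$.
\end{remark}

The central step is the converse: up to logarithms, these inequalities are the only obstacle to short queues.

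\begin{ppn}\label{ppn:converse}
For every admissible pair $(\mu,q)$ there is a plan with matching rates $\mu$ and value at most
$C\log n\,\bigl((h\cdot q)\log n+h(V)\bigr)$.
\end{ppn}

Together, Propositions \ref{ppn:lower} and \ref{ppn:converse} give, for all $h$ and $\rho$,
\begin{equation}\label{eq:Kbound}
K(\rho)\le C\log n\,\bigl(\Joff(\rho)\log n+h(V)\bigr).
\end{equation}

\subsection{Near-optimality of preconditioned Max-Weight}\label{sub:main}

\begin{thm}\label{thm:main}
Let $h\equiv1$, and let $G$, $\lambda$, $r$ and $\rho$ be arbitrary. If $K(\rho)<\infty$, then some policy $\textnormal{\textsc{mw}}(H,c)$ has $R\ge\rho$ and $J\le9K(\rho)$. Consequently,
\[
\Joff(\rho)\le\Jon(\rho)\le 9K(\rho)\le C\bigl(\Joff(\rho)\log^2n+n\log n\bigr).
\]
\end{thm}

The parameters $H$ and $c$ are explicit in terms of an optimal plan and of the solutions of one linear program. The hierarchies used to prove Proposition \ref{ppn:converse} are not needed to compute them.

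\subsection{General holding costs}\label{sub:costs}
When the costs differ, an expensive item may wait in a booking for a cheap one. Safety stocks and exponential Lyapunov functions make this rare.

\begin{thm}\label{thm:costs}
For any $h$ and any plan of finite value $K$, there is a policy with
\[
\EE D(T)=\mu T+O(1)\qquad\text{and}\qquad\limsup_{t\to\infty}\EE\|Q(t)\|_h\le10\,(6+\ln\kappa)\,K .
\]
Consequently,
\[
\Jon(\rho)\le10\,(6+\ln\kappa)\,K(\rho)\le C\log(2\kappa)\,\bigl(\Joff(\rho)\log^2n+h(V)\log n\bigr).
\]
Moreover, if a schedule has finite cost $J$ and $\EE D(T)/T$ converges, then some policy has the same limit and cost at most $C\log(2\kappa)(J\log^2n+h(V)\log n)$.
\end{thm}

\subsection{Reneging}\label{sub:reneg}
Suppose now that each item of class $i$ leaves after an independent exponential patience time of rate $\gamma_i>0$, unless it is matched before. Patience times are not known in advance. The \emph{loss} of a policy is the upper limit of the expected number of items that renege in $[0,T]$, divided by $T$. Let $L^*$ be its infimum over all policies.

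\begin{cor}\label{cor:reneging}
Let $\kappa=\max_i\gamma_i/\min_i\gamma_i$. A convex program of polynomial size yields a policy with loss at most $C\log(2\kappa)\,(\log n)^2\,\bigl(L^*+\gamma(V)\bigr)$.
\end{cor}

\section{Examples}\label{sec:examples}

\subsection{Comparison with Max-Weight}
In the policies of \cite{JMRS}, an arriving item of class $j$ is matched whenever possible. It selects a nonempty neighboring class $i$ that maximizes $[Q_i+U_{(j,i)}]^++w_{(j,i)}$, where $U_{(j,i)}$ is a measurement error and $w_{(j,i)}$ is a weight. Match the Longest is the case $U=w=0$.

\begin{ppn}\label{ppn:mw}
Let $h\equiv1$, $m\ge1$ and $B,\check w\ge0$. For every small enough $\eta>0$, there is a model satisfying $\ncond$, on a simple graph with $2m+4$ classes, with the following two properties. Every such policy with errors in $[-B,B]$ and weights in $[0,\check w]$ holds at least $m/(360\eta)$ items on average in the stationary regime. Some preconditioned Max-Weight policy has $J\le64/\eta$.
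\end{ppn}

\begin{remark}
On the odd cycle with $\lambda\equiv1$ and $h\equiv1$, take $\mu\equiv\frac12$. Every $\sigma\ne0$ has $\capa_\mu(\sigma)\ge\frac12$, so $q\equiv\frac1{32}$ is admissible. Preconditioned Max-Weight therefore holds $O(n\log^2n)$ items. The bound of \cite{JMRS} for Match the Longest is $n/2$ for the longest queue, hence of order $n^2$ in total.
\end{remark}

\subsection{Limits of the comparison with clairvoyant schedules}
With any polylogarithmic factor, the additive term in Theorem \ref{thm:main} must be $n$ up to logarithms. The factor $\log(2\kappa)$ in Theorem \ref{thm:costs} is needed even with two classes.

\begin{ppn}\label{ppn:limits}
\textnormal{(i)} Let $F\ge1$. If $\Jon(\rho)\le F\Joff(\rho)+F'$ holds for all models with $n$ classes and $h\equiv1$, then $F'\ge n/(72F)-F$.

\textnormal{(ii)} As $\kappa\to\infty$, there are models with two classes, cost ratio $\kappa$ and $r=0$, in which
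\[
\Jon(0)\ge\bigl(\tfrac14-o(1)\bigr)\ln\kappa\;\bigl(\Joff(0)+h(V)\bigr).
\]
\end{ppn}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{ppn:drift}}
Here $\|b\|_h=2$ for all $b$. Since $K<\infty$, we have $\sigma_b=0$ whenever $u_b=0$. By \eqref{eq:plan}, $\delta_i=\sum_b\sigma_b(i)\,b$. So the vectors $b$ with $u_b>0$ span $\R^V$, and $M$ is positive definite. With $y=H\delta_i$, the Cauchy--Schwarz inequality gives
\[
H_{ii}=\sum_b\sigma_b(i)\,b\cdot y\le\Bigl(\sum_b\frac{2\sigma_b(i)^2}{u_b}\Bigr)^{1/2}(y^\top My)^{1/2}.
\]
As $y^\top My=H_{ii}$, it follows that
\begin{equation}\label{eq:trace}
\sum_i\lambda_iH_{ii}\le\sum_b\frac{2v_b}{u_b}\le K .
\end{equation}
Now fix $x$ and let $y=Hx$. Then $x=\frac12\sum_bu_b(b\cdot y)\,b$, and \eqref{eq:plan} yields
\begin{equation}\label{eq:coercive}
\|x\|_1\le\sum_bu_b|b\cdot y|=\sum_b|g_b\cdot A^\top y|\le\sum_e\mu_e|a_e\cdot y| .
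\end{equation}

We have $f(x+\delta_j)-f(x)=y_j+H_{jj}$ and $f(x-\delta_i)-f(x)=-y_i$. Put $s_e=a_e\cdot y-c_e$. If an arrival of class $j$ books $e=\la i,j\ra$, the increment of $f$ plus the penalty is $-y_i+c_e=y_j-s_e$. Whether it books or not, this quantity is thus at most $y_j+H_{jj}-\max_{e\ni j}s_e^+$. Since $\lambda_j=\sum_ea_e(j)\mu_e$,
\[
\sum_j\lambda_j\max_{e\ni j}s_e^+\ge2\sum_e\mu_es_e^+\ge2\sum_e\mu_e(a_e\cdot y)^+-2\,c\cdot\mu,
\qquad \lambda\cdot y=\sum_e\mu_e\,a_e\cdot y .
\]
Using $t-2t^+=-|t|$, we obtain
\[
\cL f(x)+\Gamma(x)\le\sum_j\lambda_jH_{jj}+2\,c\cdot\mu-\sum_e\mu_e|a_e\cdot y| .
\]
With \eqref{eq:trace} and \eqref{eq:coercive}, this proves \eqref{eq:drift}.

Since $\|X(t)\|_1\le\|N(t)\|_1$, Dynkin's formula applies and gives
\begin{equation}\label{eq:dynkin}
\EE f(X(T))+\EE[c\cdot\hat D(T)]+\int_0^T\EE\|X(t)\|_1\dd t\le T\,(K+2\,c\cdot\mu).
\end{equation}
The function $f$ is bounded below and $\|Q\|_1\le\|X\|_1$, so $J\le K+2\,c\cdot\mu$. \qed

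\subsection{Proof of Proposition \ref{ppn:lower}}
By the definition of $J$, there are times $T_k\to\infty$ with $\EE\|Q(T_k)\|_h\le J+1$. Along a subsequence, the limits
\[
\mu=\lim_k\frac{\EE D(T_k)}{T_k},\qquad q=\lim_k\frac1{T_k}\int_0^{T_k}\EE Q(s)\dd s
\]
exist. They satisfy $A\mu=\lambda$, $r\cdot\mu\ge R$ and $h\cdot q\le J$.

Fix $\sigma\ne0$ with support $S$, and $t>0$. For every $s\ge0$, the identity $N=Q+AD$ gives, on every sample path,
\[
|\sigma\cdot(N(s+t)-N(s))|\le\sum_{i\in S}\bigl(Q_i(s)+Q_i(s+t)\bigr)+\sum_e|a_e\cdot\sigma|\,\bigl(D_e(s+t)-D_e(s)\bigr).
\]
Take expectations, integrate over $s\in[0,T_k-t]$ and divide by $T_k$. Since
\[
\int_0^{T_k-t}\bigl(D_e(s+t)-D_e(s)\bigr)\dd s\le t\,D_e(T_k),
\]
we obtain in the limit
\begin{equation}\label{eq:window}
\EE|\sigma\cdot N(t)|\le2q(S)+t\capa_\mu(\sigma).
\end{equation}

Let $W$ be the difference of two independent copies of $\sigma\cdot N(t)$, and let $m=2\lambda(S)t$. Then $W$ is the difference of two independent Poisson variables of mean $m/2$. Hence $\EE W^2=m$ and $\EE W^4=m+3m^2$. For $m\ge1$, H\"older's inequality gives
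\[
2\,\EE|\sigma\cdot N(t)|\ge\EE|W|\ge\frac{(\EE W^2)^{3/2}}{(\EE W^4)^{1/2}}\ge\frac{\sqrt m}2 .
\]
Set $z=q(S)+1$ and choose $t=128z^2/\lambda(S)$, so that $\sqrt m=16z$. Then \eqref{eq:window} gives $4z\le2z+t\capa_\mu(\sigma)$, which is \eqref{eq:bottle}. \qed

\subsection{Proof of Proposition \ref{ppn:converse}}
A \emph{hierarchy} on a finite set $W$ is a family $\cT$ of nonempty subsets, any two of which are nested or disjoint, that contains $W$ and all singletons. For $S\ne W$ in $\cT$, the \emph{parent} $S^+$ is the smallest member that strictly contains $S$, and $S$ is a \emph{child} of $S^+$. We use the following result.

\begin{thm}[Fakcharoenphol, Rao and Talwar \cite{FRT}]\label{thm:frt}
There is an absolute constant $C_0$ such that every finite metric space $(W,d)$ with $|W|\ge2$ has a random hierarchy $\cT$ satisfying, for all $x\ne x'$,
\[
\EE\sum_{S\in\cT:\ |S\cap\{x,x'\}|=1}\diam(S^+)\le C_0\log|W|\;d(x,x').
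\]
\end{thm}

In \cite{FRT}, the members of $\cT$ are the nodes of a random tree, and the edge above $S$ has length at least $\frac12\diam(S^+)$. The sum above is therefore at most twice the tree distance, whose expectation is bounded there.

Keep only the edges with $\mu_e>0$. No connected component of the resulting graph is bipartite. Otherwise, the vector $\sigma$ equal to $1$ and $-1$ on its two sides would have zero capacity, against \eqref{eq:bottle}. Plans for different components can be juxtaposed, and their values add up. So we may assume that there is a single component.

\smallskip\noindent\emph{Step 1: the double cover.}
Let $W=V\times\{-1,1\}$. Each edge $e=\la i,j\ra$ has two \emph{lifts}, joining $(i,s)$ to $(j,-s)$ for $s=\pm1$. For a loop they are parallel. Each lift $\epsilon$ of $e$ has capacity $\mu_\epsilon=\mu_e$. The graph obtained on $W$ is connected, because the original one is connected and not bipartite.

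Put $\iota(i,s)=s\delta_i$. Along a lift of $e$, the map $\iota$ changes by $\pm a_e$. Hence a path $P$ from $x$ to $x'$ yields a vector $f_P\in\mathbb Z^E$ with
\begin{equation}\label{eq:path}
Af_P=\iota(x)-\iota(x'),\qquad |f_P(e)|\le\#\{\text{lifts of $e$ on $P$}\}.
\end{equation}
For $S\subset W$, let $\partial(S)$ be the total capacity of the lifts with exactly one end in $S$, and set
\[
\chi_S=\sum_{x\in S}\iota(x)\in\{-1,0,1\}^V,\qquad \tilde q(S)=\sum_{(i,s)\in S}q_i .
\]
For $e=\la i,j\ra$ we have $a_e\cdot\chi_S=\sum_{s=\pm1}s\,(\mathbf 1_S(i,s)-\mathbf 1_S(j,-s))$, so $\capa_\mu(\chi_S)\le\partial(S)$. Thus \eqref{eq:bottle} gives
\begin{equation}\label{eq:lifted}
\sum_i\lambda_i\chi_S(i)^2\le64\,(\tilde q(S)+1)\,\partial(S).
\end{equation}

\smallskip\noindent\emph{Step 2: representatives.}
Fix a hierarchy $\cT$ on $W$. The \emph{level} of $S\in\cT$ is
\[
\ell(S)=\min_{(i,s)\in S}\lfloor\log_2h_i\rfloor .
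\]
For each member that is not a singleton, choose among its children of the same level one of largest cardinality, and call it the \emph{heir}. Call $S\ne W$ \emph{light} if it is not the heir of $S^+$. Starting from $S$ and descending through heirs, we reach a point $x_S$ of level $\ell(S)$. Set
\[
b_S=\iota(x_S)-\iota(x_{S^+}).
\]
This vector vanishes for heirs, and belongs to $\cB$ for light sets. For each $x\in W$, the sum of $b_S$ over the members $S\ne W$ containing $x$ telescopes to $\iota(x)-\iota(x_W)$. Subtracting these identities for $(i,1)$ and $(i,-1)$ gives $\sum_S\chi_S(i)\,b_S=2\delta_i$, that is,
\begin{equation}\label{eq:frame}
\sum_{S\text{ light}}b_S\,\chi_S^\top=2\,\mathrm{Id}.
\end{equation}

We claim that
\begin{equation}\label{eq:light}
\sum_{S\text{ light}}\|b_S\|_h\le8\,h(V),\qquad
\sum_{S\text{ light}}\|b_S\|_h\,\tilde q(S)\le8\,(3+\log_2n)\,h\cdot q .
\end{equation}
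Indeed, $\ell(S^+)\le\ell(S)$ implies $\|b_S\|_h\le4\cdot2^{\ell(S)}$. Distinct light sets have distinct points $x_S$, since a descent through heirs enters no further light set. So $\sum_{S\text{ light}}2^{\ell(S)}\le2h(V)$, which proves the first bound.

For the second, fix $(i,s)\in W$ and consider the light sets that contain it. Those with $\ell(S^+)<\ell(S)$ have distinct levels, all at most $\log_2h_i$. Their terms $2^{\ell(S)}$ sum to at most $2h_i$. The others satisfy $|S^+|\ge2|S|$, by the choice of the heir. There are at most $\log_2(2n)$ of them, each with $2^{\ell(S)}\le h_i$. The total is at most $(3+\log_2n)h_i$. Multiplying by $4q_i$ and summing over $W$ proves the claim.

\smallskip\noindent\emph{Step 3: routing.}
This step follows \cite{Rac}. A \emph{routing} is a hierarchy with heirs chosen as above, together with a simple path $P_S$ from $x_S$ to $x_{S^+}$ for each light $S$. There are finitely many routings. The load of a lift $\epsilon$ is
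\[
\load(\epsilon)=\sum_{S\text{ light}:\ \epsilon\in P_S}\partial(S).
\]
Let $\alpha=C_0\log(2n)$. Give the lifts arbitrary lengths $d_\epsilon>0$, and let $d$ be the resulting shortest-path metric on $W$. Draw $\cT$ from Theorem \ref{thm:frt}, and take the $P_S$ to be shortest paths. Both ends of $P_S$ lie in $S^+$, so
\[
\sum_\epsilon d_\epsilon\load(\epsilon)\le\sum_{S\ne W}\partial(S)\diam(S^+)
=\sum_\epsilon\mu_\epsilon\sum_{S\text{ separates the ends of }\epsilon}\diam(S^+).
\]
The expectation of the right-hand side is at most $\alpha\sum_\epsilon\mu_\epsilon d_\epsilon$. Hence some routing satisfies
\[
\sum_\epsilon d_\epsilon\bigl(\load(\epsilon)-\alpha\mu_\epsilon\bigr)\le0 .
\]
By continuity, such a routing also exists for every choice of nonnegative lengths. The minimax theorem for finite games now gives a random routing with
\begin{equation}\label{eq:congestion}
\EE\load(\epsilon)\le\alpha\mu_\epsilon\qquad\text{for every lift }\epsilon .
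\end{equation}

\smallskip\noindent\emph{Step 4: the plan.}
For each outcome of this random routing, of probability $p>0$, and each of its light sets $S$, form the quadruple
\[
b=b_S,\qquad u=\frac{p\,\partial(S)}{2\alpha},\qquad g=u\,f_{P_S},\qquad\sigma=\frac p2\,\chi_S .
\]
Here $u>0$ by connectedness, and $Ag=ub$ by \eqref{eq:path}. Summing over all quadruples, $\sum b\sigma^\top=\mathrm{Id}$ by \eqref{eq:frame}. Also $\sum|g|\le\mu$, by \eqref{eq:path}, \eqref{eq:congestion} and the fact that each edge has two lifts. By \eqref{eq:lifted}, the term of \eqref{eq:value} that corresponds to one quadruple is at most
\[
p\,\|b_S\|_h\bigl(32\alpha\,(\tilde q(S)+1)+\tfrac12\bigr).
\]
Finally, merge the quadruples that have the same $b$ by adding their $u$, $g$ and $\sigma$. The constraints \eqref{eq:plan} are preserved. The value does not increase, because $(t+t')^2/(u+u')\le t^2/u+t'^2/u'$. By \eqref{eq:light}, the resulting plan has value at most
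\[
256\,\alpha\,(3+\log_2n)\,h\cdot q+(256\,\alpha+4)\,h(V). \qed
\]

\subsection{Proof of Theorem \ref{thm:main}}
Take an optimal plan, with rates $\mu$ and value $K=K(\rho)$. Let $\mu^*$ solve the linear program
\[
R^*=\max\{r\cdot\mu':\ \mu'\ge0,\ A\mu'=\lambda\}.
\]
By duality, there is $\nu\in\R^V$ with $c^0:=A^\top\nu-r\ge0$ and $\nu\cdot\lambda=R^*$. Every feasible $\mu'$ has $c^0\cdot\mu'=R^*-r\cdot\mu'$. Thus $c^0\cdot\mu^*=0$ and $0\le c^0\cdot\mu\le\Delta$, where $\Delta=R^*-\rho$.

Form a new plan with rates $\bar\mu=\frac13\mu+\frac23\mu^*$, the same $\sigma_b$, and with $u_b$ and $g_b$ divided by $3$. Its value is at most $3K$, and $c^0\cdot\bar\mu\le\Delta/3$. Let $H$ be its matrix from Proposition \ref{ppn:drift}. If $\Delta>0$, take $c=(9K/\Delta)\,c^0$. If $\Delta=0$, take $c_e=\infty$ when $c^0_e>0$, and $c_e=0$ otherwise.

In both cases $2\,c\cdot\bar\mu\le6K$, so the right-hand side of \eqref{eq:dynkin} for the new plan is at most $9KT$. This has three consequences. First, $J\le9K$. Second, $\EE f(X(T))=O(T)$, and so $\EE\|X(T)\|_1=O(\sqrt T)$. Third,
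\[
\limsup_{T\to\infty}\frac1T\,\EE[c^0\cdot\hat D(T)]\le\Delta ,
\]
where for $\Delta=0$ we use that edges of infinite penalty are never booked. Now
\[
r\cdot\hat D=\nu\cdot(N-X)-c^0\cdot\hat D,
\]
and $\|\hat D-D\|_1\le\|X\|_1$ by \eqref{eq:slots}. Therefore $R\ge R^*-\Delta=\rho$. The last inequality of the theorem is \eqref{eq:Kbound}. \qed

\subsection{Proof of Theorem \ref{thm:costs}}
Discard the vectors $b$ with $\sigma_b=0$. The remaining ones have $u_b>0$ and span $\R^V$. Define
\[
s_b=\frac{10v_b}{u_b}+2\|\sigma_b\|_\infty,\qquad\zeta_i=\sum_bs_b|b(i)|>0,\qquad k_i=\zeta_i\ln\kappa .
\]
Then $h\cdot\zeta=\sum_b\|b\|_hs_b\le10K$. The vector $k$ is the safety stock.

The policy maintains a real number $Z_b$ for each $b$. With $\theta_b=\tanh(Z_b/s_b)$, it books each edge $e$ at random, with intensity
\[
m_e=\mu_e+\sum_b\theta_b\,g_b(e)\in[0,2\mu_e].
\]
Since $Am=\lambda+\sum_bu_b\theta_b\,b$, the process
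\[
\xi(t)=X(t)+\int_0^t\sum_bu_b\theta_b\,b\dd s=\bigl(N(t)-\lambda t\bigr)-A\Bigl(\hat D(t)-\int_0^tm\dd s\Bigr)
\]
is a martingale. The numbers $Z_b$ evolve by
\begin{equation}\label{eq:Z}
Z_b(t)=-\sigma_b\cdot k+\sigma_b\cdot\xi(t)-u_b\int_0^t\theta_b\dd s .
\end{equation}
Between jumps, this is a differential equation with a bounded Lipschitz right-hand side. Jump sizes and intensities are bounded. So the process is well defined, and has all exponential moments on bounded time intervals. Multiplying \eqref{eq:Z} by $b$ and summing gives
\begin{equation}\label{eq:XZ}
X-k=\sum_bZ_b\,b .
\end{equation}

The jumps of $Z_b$ are $\sigma_b(i)$, at rate $\lambda_i$, and $-\sigma_b\cdot a_e$, at rate $m_e$. They are at most $s_b$ in absolute value. Since $(\sigma_b\cdot a_e)^2\le2\sum_ia_e(i)\sigma_b(i)^2$ and $Am\le2\lambda$, we have
\[
\sum_i\lambda_i\sigma_b(i)^2+\sum_em_e(\sigma_b\cdot a_e)^2\le5v_b .
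\]
For $z\in\R$ and $|t|\le1$,
\[
\cosh(z+t)-\cosh z-t\sinh z\le t^2\cosh z,\qquad \tanh z\,\sinh z\ge\cosh z-1 .
\]
The drift of $\phi_b=\cosh(Z_b/s_b)$ is therefore at most
\[
-\frac{u_b}{s_b}(\phi_b-1)+\frac{5v_b}{s_b^2}\,\phi_b\le\frac{u_b}{s_b}\Bigl(1-\frac{\phi_b}2\Bigr).
\]
Hence $\EE\phi_b(t)$ is bounded, with upper limit at most $2$.

By \eqref{eq:XZ}, $(X_i-k_i)/\zeta_i$ is a convex combination of the numbers $\pm Z_b/s_b$. Convexity of $\cosh$ gives
\[
\limsup_{t\to\infty}\EE\,e^{|X_i(t)-k_i|/\zeta_i}\le4 .
\]
By Jensen's inequality, $\limsup\EE X_i^+\le\zeta_i(\ln\kappa+\ln4)$. Moreover,
\[
X_i^-\le\zeta_i\,e^{-X_i/\zeta_i}\le\frac{\zeta_i}{\kappa}\,e^{|X_i-k_i|/\zeta_i},
\]
so $\limsup\EE X_i^-\le4\zeta_i/\kappa$. As $\max_jh_j\le\kappa h_i$ for every $i$, \eqref{eq:slots} yields
\[
\limsup_{t\to\infty}\EE\|Q(t)\|_h\le(\ln\kappa+\ln4+4)\,h\cdot\zeta\le10\,(6+\ln\kappa)\,K .
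\]

Taking expectations in \eqref{eq:Z} shows that $\EE\int_0^T\theta_b\dd s$ is bounded in $T$. So $\EE\hat D(T)=\mu T+O(1)$, and the same holds for $D$ by \eqref{eq:slots}. In particular $R=r\cdot\mu$. The remaining assertions follow from Propositions \ref{ppn:lower} and \ref{ppn:converse}. \qed

\subsection{Proof of Corollary \ref{cor:reneging}}
Let $G^\circ$ be obtained from $G$ by adding a loop at each class that has none. Give reward $-2$ to the added loops and reward $0$ to the other edges, and take $h=\gamma$.

Consider a policy with loss $L$ in the system with reneging. Items renege with total intensity $\|Q(t)\|_\gamma$, so the upper time average of $\EE\|Q(t)\|_\gamma$ is $L$. Record a match on the loop at $i$ whenever two more items of class $i$ have reneged. This produces a schedule on $G^\circ$, without reneging, of cost at most $L+\gamma(V)$ and reward at least $-L$. By Propositions \ref{ppn:lower} and \ref{ppn:converse}, a plan on $G^\circ$ that minimizes $K-r\cdot\mu$ satisfies
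\[
K-r\cdot\mu\le C(\log n)^2\,(L^*+\gamma(V)).
\]

Simulate the policy of Theorem \ref{thm:costs} for this plan on the actual arrivals, ignoring reneging, and let $J$ be its cost. Perform each simulated match that uses an edge of $G$ and whose two items are still present.

Call an item \emph{late} if its patience expires while it is waiting in the simulation. The simulation is independent of the patience times. So an item of class $i$ that waits there for a time $w$ is late with probability at most $\gamma_iw$, and late items occur at rate at most $J$. An item that reneges is late, or was matched in the simulation with a late item, or was matched there on an added loop. The loss is therefore at most
\[
2J-r\cdot\mu\le20\,(6+\ln\kappa)\,(K-r\cdot\mu). \qed
\]

\subsection{Proof of Proposition \ref{ppn:mw}}
Put $w=2B+\check w$, and let $\eta\le\min\{1/m,\ 1/(60(w+1))\}$. The classes are $0,1,2,3$ and $i_k,j_k$ for $1\le k\le m$. The edges are those of the triangle on $1,2,3$, together with $\la0,1\ra$, $\la0,j_k\ra$ and $\la j_k,i_k\ra$. The rates are
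\[
\lambda_0=\lambda_2=\lambda_3=1,\qquad\lambda_1=1+\eta,\qquad\lambda_{i_k}=\eta/m,\qquad\lambda_{j_k}=2\eta/m .
\]
Solving from the leaves shows that $A$ is invertible and that the entries of $A^{-1}$ lie in $[-1,1]$. The rows of $A^{-1}$ for $\la j_k,i_k\ra$ and $\la0,j_k\ra$ are $\delta_{i_k}$ and $\delta_{j_k}-\delta_{i_k}$. The vector $\mu=A^{-1}\lambda$ equals $\eta/m$ on these $2m$ edges, $\eta$ on $\la1,2\ra$ and $\la1,3\ra$, and $1-\eta$ on $\la0,1\ra$ and $\la2,3\ra$. It is positive, and the graph is connected and not bipartite, so $\ncond$ holds.

For each edge $e$ take $b=a_e$, $u_b=\mu_e$, $g_b=\mu_e\delta_e$, and let $\sigma_b$ be row $e$ of $A^{-1}$. This is a plan. Each of the first $2m$ edges contributes at most $8$ to its value. Each of the other four contributes at most $2(5/\eta+1)\le12/\eta$. By Proposition \ref{ppn:drift}, some preconditioned policy has $J\le16m+48/\eta\le64/\eta$.

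Now consider a Max-Weight policy of \cite{JMRS}. It is positive recurrent by \cite[Theorem 3.2]{JMRS}. We work in the stationary regime, where the matching rates must equal $\mu$. Adjacent classes never wait at the same time.

While class $1$ waits, every arrival of class $2$ is matched with it, so $\PP(Q_1>0)\le\eta$. While some $j_k$ waits and class $1$ does not, every arrival of class $0$ is matched with one of the $j_k$. So this event also has probability at most $\eta$. Hence some neighbor of $0$ is waiting with probability at most $2\eta$.

Let $\pi_z=\PP(Q_0=z)$. The queue $Q_0$ decreases at rate at most $1+3\eta$. It increases at rate $1$ when no neighbor of $0$ is waiting. Balancing the crossings of each level gives
\[
\pi_0-2\eta\le(1+3\eta)\pi_1,\qquad\pi_z\le(1+3\eta)\pi_{z+1}\quad(z\ge1).
\]
Since the $\pi_z$ sum to $1$, we get $\pi_z\le3\eta/(1+3\eta)$ for $z\ge1$, and then $\pi_0\le5\eta$. Therefore
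\[
\PP\Bigl(Q_0<\frac1{30\eta}-1\Bigr)\le\frac16 .
\]

A match on $\la j_k,i_k\ra$ can occur only at an arrival of class $i_k$ or $j_k$, and only when $Q_0\le Q_{i_k}+w$. Indeed, either $Q_0=0$, or an item of class $j_k$ has preferred $i_k$ to $0$. Such arrivals have rate $3\eta/m$ and such matches have rate $\eta/m$, so $\PP(Q_0\le Q_{i_k}+w)\ge\frac13$. With probability at least $\frac16$, then,
\[
Q_{i_k}\ge\frac1{30\eta}-1-w\ge\frac1{60\eta}.
\]
Summing over $k$ concludes the proof. \qed

\subsection{Proof of Proposition \ref{ppn:limits}}
(i) Take the complete graph with all loops and $\lambda\equiv1$. Give reward $1$ to loops and reward $0$ to the other edges. In a match on a loop, the later item found an item of its own class waiting when it arrived. Under a policy, such arrivals have intensity $\sum_i\mathbf 1\{Q_i(t-)>0\}\le\|Q(t-)\|_1$. Hence $\Jon(\rho)\ge\rho$.

A clairvoyant schedule can cut time into intervals of length $\tau\le1$. Whenever a class has at least two arrivals in an interval, it matches the first two with each other. It pairs all other items in order of arrival. A Poisson variable of mean $\tau$ is at least $2$ with probability between $\tau^2/6$ and $\tau^2/2$. So this schedule has $R\ge n\tau/6$ and $J\le1+n\tau^2/2$. Taking $\tau=1/(6F)$ and $\rho=n\tau/6$ gives
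\[
\frac n{36F}\le F+\frac n{72F}+F' .
\]

(ii) Take the edge $\la1,2\ra$ and a loop at $2$, with $\lambda=(1,1+\eta)$ and $h=(\kappa,1)$. Let $W=N_2-N_1$ and $Y(t)=\inf_{s\ge t}W(s)$. The schedule
\[
D_{\la1,2\ra}=\min(N_1,N_2),\qquad D_{\la2,2\ra}=\lfloor Y^+/2\rfloor
\]
has $Q_1=W^-$ and $0\le Q_2\le W-Y+1$. Here $\EE W(t)^-\to0$, and $W(t)-Y(t)$ is geometric with mean $1/\eta$. Thus $\Joff(0)\le1+1/\eta$.

Fix $z>0$, and suppose that a policy has $J\le z/\eta$. By Markov's inequality, the lower time average of $\PP(Q_2(t)\le2z/\eta)$ is at least $\frac12$. With $s=z/\eta^2$,
\[
Q_1(t+s)\ge W(t)-W(t+s)-Q_2(t),
\]
and the increment of $W$ is independent of $Q_2(t)$. It follows that
\[
\frac z\eta\ge J\ge\frac{\kappa z}{2\eta}\,\PP\bigl(-\eta W(s)\ge3z\bigr).
\]
As $\eta\to0$, the variable $-\eta W(s)$ converges in law to a normal variable of mean $-z$ and variance $2z$. The last probability therefore tends to $\bar\Phi(\sqrt{8z})$, where $\bar\Phi$ is the standard normal tail. So such policies exist for arbitrarily small $\eta$ only if $\bar\Phi(\sqrt{8z})\le2/\kappa$, which forces $z\ge(\frac14-o(1))\ln\kappa$. Since
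\[
\limsup_{\eta\to0}\eta\,\bigl(\Joff(0)+h(V)\bigr)\le1,
\]
choosing $\eta$ small enough in terms of $\kappa$ proves the claim. \qed

\end{document}
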